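\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\begin{center}
{\large\bf A necessary and sufficient condition for H\"older estimates\\
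for parabolic operators on rough domains}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\sc Abstract}.
We study parabolic equations in divergence form with bounded, measurable,
time-dependent coefficients and mixed boundary conditions. We assume a volume
bound and a Poincar\'e inequality near the Neumann part and nothing on the
Dirichlet part. We prove that the solutions are bounded pointwise by a power of
the torsion function of the Laplacian. Consequently they are H\"older continuous
in space and time if and only if this single function is H\"older continuous.
\end{quote}

\section{Introduction}

We study the initial-boundary value problem
\begin{equation}\label{e-prob}
\begin{aligned}
u'-\operatorname{div}(\mu(t,x)\nabla u)&=f &&\text{in }(0,T)\times\Omega,\\
u&=0 &&\text{on }(0,T)\times D,\\
\mu\nabla u\cdot\mathbf n&=0 &&\text{on }(0,T)\times\Upsilon,\\
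u(0)&=u_0 &&\text{in }\Omega
\end{aligned}
\end{equation}
on a bounded open set $\Omega\subset\R^d$, $d\ge2$, whose boundary is split into
a closed Dirichlet part $D$ and a Neumann part $\Upsilon$. The matrix $\mu$ is
real, bounded, measurable and elliptic. The right-hand side belongs to
$L^s((0,T);L^p)$ with $\frac2s+\frac dp<2$, or to $L^s((0,T);W^{-1,q}_D)$ with
$\frac2s+\frac dq<1$. Let $w_\Delta$ be the solution of $w-\Delta w=1$ with the
same boundary conditions, which we call the torsion function. We show that
\begin{equation}\label{e-intro}
|u(t,x)|\le C\,w_\Delta(x)^\vartheta\,\|f\|
\end{equation}
for some $\vartheta>0$ if $u_0=0$. We deduce that the solutions are H\"older
continuous on $(0,T)\times\Omega$ for all such $\mu$ and $f$ if and only if
$w_\Delta$ is H\"older continuous on $\Omega$. Our only geometric hypothesis
concerns a neighbourhood of $\Upsilon$. For the pure Dirichlet problem the
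results hold on every bounded open set.

Interior H\"older estimates for measurable coefficients go back to Nash
\cite{Nas} and Moser \cite{Mos}, and estimates up to a Dirichlet boundary with an
outer volume condition can be found in \cite{LSU}. Mixed problems with
time-dependent coefficients were treated in \cite{Gri} and \cite{MR} by means of
Lipschitz charts. Our starting point is the paper \cite{DER} of Disser, ter Elst
and Rehberg, which builds on \cite{ER}. There $\mu$ is independent of time,
$\overline\Upsilon$ has Lipschitz charts, $D$ satisfies an outer volume condition
and the interface satisfies a measure theoretic condition. For data in
$W^{-1,q}_D$ the Ahlfors--David condition and the square root property are
assumed as well, compare \cite{HMR}. B\"ohnlein, Ciani and Egert \cite{BCE}
obtained H\"older kernel bounds for time-independent coefficients if $\Omega$ is
locally uniform near $\Upsilon$ and the Dirichlet part satisfies a capacity
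density condition. Under the capacity density condition Hara \cite{Har1},
\cite{Har2} proved global H\"older estimates for the pure Dirichlet problem with
time-dependent coefficients. This condition is necessary for certain stronger
properties, such as the H\"older extension of all H\"older boundary values
\cite{Aik} and uniform decay estimates for all Morrey data \cite{Har2}. For the
Dirichlet problem \eqref{e-prob}, however, the estimates of Maz'ya \cite{Maz} and
their parabolic versions \cite{Zie}, \cite{BM} show that capacity on a positive
proportion of the scales is enough. Carleson and Totik \cite{CT} and To\'okos
\cite{Too} proved that such a Wiener type condition characterizes H\"older
continuity of the Green function of the Laplacian, provided that the domain
satisfies a cone condition.

The estimate \eqref{e-intro} requires none of these conditions on $D$. To our
knowledge it is new even for the elliptic Dirichlet problem, where it says that
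the torsion functions of any two uniformly elliptic operators are bounded by
powers of each other. This is a quantitative counterpart of the theorem of
Littman, Stampacchia and Weinberger \cite{LSW} that the regular boundary points
do not depend on the operator. Our criterion for H\"older continuity covers the
geometry of \cite{DER} and, for bounded sets, that of \cite{BCE} and \cite{Har1}.
It also applies where the Wiener type condition fails. In Example~\ref{x-2} the
Wiener integral gives only a logarithmic modulus of continuity, and yet the
solutions are H\"older continuous for every $\mu$. On the other hand, our
exponents are not explicit, and we do not treat unbounded sets or the measure
data of \cite{Har2}.

The proof combines two bounds for solutions of the homogeneous equation. If
$\cw(x)$ is the Wiener integral at $x$, then the first is $u\le Ce^{-c\cw}$,
which is of classical type. The second is $u\le Ce^{C\cw}w_\Delta^\theta$, and
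this is the main new step. Eliminating $\cw$ leads to \eqref{e-intro}. For the
second bound we use a negative power of the torsion function as the weight in an
Agmon estimate \cite{Agm}. The idea to obtain such weights from positive
supersolutions is known, see \cite{DFP} and, for the torsion function,
\cite{ADFJM}. It gives a bound in $L^2$, and localizing this bound to a point
costs a constant factor on each dyadic scale. Adapting the truncation scheme of
Kilpel\"ainen and Mal\'y \cite{KM}, we show that a whole run of scales with small
total capacity costs only one such factor.

Section~\ref{s-pre} contains the notation, the geometric assumption and the basic
estimates. In Section~\ref{s-point} we prove \eqref{e-intro} and in
Section~\ref{s-hoelder} the criterion for H\"older continuity.
Section~\ref{s-cap} relates the criterion to capacity and gives two examples.

\section{Preliminary results}\label{s-pre}

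Throughout, $\Omega\subset\R^d$ is non-empty, bounded and open,
$D\subset\partial\Omega$ is closed and $\Upsilon=\partial\Omega\setminus D$. As
in \cite{DER}, the space $W^{1,p}_D$ is the closure of
$C_c^\infty(\R^d\setminus D)|_\Omega$ in $W^{1,p}(\Omega)$, and $W^{-1,q}_D$ is
the dual of $W^{1,q'}_D$. All functions are real valued, since complex data can
be split into real and imaginary parts. Some points of $D$ may impose no boundary
condition. We therefore let $D^*$ be the set of all $z\in D$ such that there is
no ball $B$ centred at $z$ with $C_c^\infty(B)|_\Omega\subset W^{1,2}_D$. Then
$D^*$ is closed, and a partition of unity gives $W^{1,2}_{D^*}=W^{1,2}_D$. We set
$\dist(x,\emptyset)=\infty$.

Fix $\lambda\in(0,1]$. Let $\cm$ be the set of all measurable
$\mu\colon\R\times\R^d\to\R^{d\times d}$ with $\mu\xi\cdot\xi\ge\lambda|\xi|^2$
and $\|\mu\|\le\lambda^{-1}$, and let $\cm_0$ consist of those which are
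independent of time. Coefficients given on a smaller set are extended by the
identity matrix. For $\mu\in\cm$ put
$\langle\ca(t)u,v\rangle=\int_\Omega\mu(t)\nabla u\cdot\nabla v$ and write
$J=(0,T)$. If $f\in L^2(J;W^{-1,2}_D)$ and $u_0\in L^2$, then by Lions' theorem
\begin{equation}\label{e-cauchy}
u'+\ca(t)u=f,\qquad u(0)=u_0
\end{equation}
has a unique solution in $W^{1,2}(J;W^{-1,2}_D)\cap L^2(J;W^{1,2}_D)$. Let
$U(t,\tau)$ be the associated evolution family. It is positivity preserving and
contractive on $L^p$ for all $p\in[1,\infty]$. Its adjoint is an evolution family
of the same type, with $\mu$ transposed and time reversed.

For $\nu\in\cm_0$ the \emph{torsion function} $w_\nu\in W^{1,2}_D$ is defined by
\begin{equation}\label{e-torsion}
\int_\Omega\nu\nabla w_\nu\cdot\nabla\varphi=\int_\Omega(1-w_\nu)\varphi
\qquad(\varphi\in W^{1,2}_D).
\end{equation}
It is continuous in $\Omega$ and $0<w_\nu\le1$. We write $w_\Delta$ if $\nu$ is
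the identity matrix.

\begin{definition}
Let $s,p,q\in(1,\infty)$. A pair $(s,X)$ is \emph{admissible} if $X=L^p$ and
$\omega:=1-\frac1s-\frac d{2p}>0$, or if $X=W^{-1,q}_D$ and
$\omega:=\frac12-\frac1s-\frac d{2q}>0$.
\end{definition}

These are the pairs which occur in \cite[Theorems 3.1 and 4.5]{DER}. In the
second case $L^s(J;X)\subset L^2(J;W^{-1,2}_D)$. In the first case the solution
of \eqref{e-cauchy} is given by Duhamel's formula. By Lemma~\ref{l-global} below
it depends continuously on $f$, so in the proofs we may take $f$ bounded.

The following hypothesis is in force in the whole paper.

\begin{assu}\label{a-N}
There are $c_0,R_0\in(0,1]$ and $L\ge1$ such that for every $x\in\Omega$ there is
a bounded open set $\Lambda=\Lambda_x\supset\Omega$ with
$\overline\Omega\cap\overline{\Lambda\setminus\Omega}\subset D$,
\[
|\Lambda\cap B(y,r)|\ge c_0r^d\quad\text{and}\quad
c_0\inf_{a\in\R}\int_{\Lambda\cap B(y,r)}|v-a|^2
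\le r^2\int_{\Lambda\cap B(y,Lr)}|\nabla v|^2
\]
for all $y\in\Lambda\cap B(x,R_0)$, $r\in(0,R_0]$ and $v\in C_c^\infty(\R^d)$.
\end{assu}

\begin{rem}\label{r-geom}
If $D=\partial\Omega$, then one can take a large ball for $\Lambda$. In general,
if $x$ is far from $\Upsilon$, then one can take $\Lambda=\Omega\cup B(x,R)$ with
a fixed small $R$. So it suffices that $\Omega$ itself satisfies the two
inequalities on small balls near $\Upsilon$. This is the case if
$\overline\Upsilon$ has Lipschitz charts as in \cite{DER}. It is also the case if
$\Omega$ is locally uniform near $\Upsilon$ as in \cite{BCE}. Indeed, $\Omega$ is
then locally uniform near a relative neighbourhood of $\overline\Upsilon$ in
$\partial\Omega$, and the inequalities follow from the corkscrew condition and
the local extension estimate in \cite[Section 3]{BCE}.
\end{rem}

For the local arguments we fix $x\in\Omega$ and $t_0\in\R$ and write
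$\Lambda=\Lambda_x$,
\[
B_r=\Lambda\cap B(x,r),\qquad Q_r=(t_0-r^2,t_0)\times B_r .
\]
Fix $N\in\mathbb N$ with $K:=2^N\ge4L$. We consider radii $r\le R_1$, where
$R_1\le R_0/2$ is so small that the fixed multiples of $r$ which occur below are
at most $R_0$. The constants $c,C>0$ may depend on $d$, $\lambda$, $|\Omega|$,
the constants in Assumption~\ref{a-N} and the parameters fixed in the statement
at hand. They never depend on $x$, $t_0$, the radii or the coefficients.

Let $V$ and $V_r$ be the closures in $W^{1,2}(\Lambda)$ of
$C_c^\infty(\R^d)|_\Lambda$ and $C_c^\infty(B(x,r))|_\Lambda$. Since
$\overline\Omega\cap\overline{\Lambda\setminus\Omega}\subset D$, extension by
zero embeds $W^{1,2}_D$ into $V$, and we always use this extension. The spaces
$V$, $V_r$ and $W^{1,2}_D$ are invariant under composition with Lipschitz
functions vanishing at $0$, and their bounded elements may be multiplied by
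bounded elements of $V$. Let $U_r(t,\tau)$ be the evolution family on $L^2(B_r)$
with form domain $V_r$. It is again positivity preserving and contractive on
every $L^p$.

A bounded function $v\in C(\overline I;L^2(\Lambda))\cap L^2(I;V)$ is a
\emph{subsolution} in $I\times B_r$ with \emph{dissipation} $g\ge0$ if
\[
\Big[\int_\Lambda v\varphi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Lambda
(\mu\nabla v\cdot\nabla\varphi-v\,\partial_t\varphi+g\varphi)\le0
\]
for all $t_1<t_2$ in $\overline I$ and all bounded $\varphi\ge0$ in
$L^2(I;V_r)\cap W^{1,2}(I;L^2(\Lambda))$. We then call $-v$ a
\emph{supersolution} with \emph{source} $g$. If $g$ is not mentioned, then $g=0$,
and a \emph{solution} is both a sub- and a supersolution. We use three standard
rules. They are proved with Steklov averages as in \cite[Chapter III]{LSU}, and
the boundary plays no role in this.
\begin{itemize}
\item[(R1)] If $v$ is a subsolution and $\Phi$ is convex and non-decreasing, then
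$\Phi(v)$ is a subsolution. If $\Phi'$ is locally Lipschitz, then it has
dissipation $\lambda\Phi''(v)|\nabla v|^2$.
\item[(R2)] If $v$ is a non-negative supersolution in $(\tau,t)\times B_r$ with
bounded source $g$, then
$v(t)\ge U_r(t,\tau)v(\tau)+\int_\tau^tU_r(t,\sigma)g(\sigma)\,d\sigma$ on $B_r$.
\item[(R3)] Let $u$ be a bounded solution of $u'+\ca(t)u=0$ on $I$, let $a\ge0$
and $v=(u-a)^+$. Then for all bounded
$\varphi\in L^2(I;W^{1,2}_\emptyset)\cap W^{1,2}(I;L^2)$
\[
\Big[\int_\Omega v^2\varphi\Big]_{t_1}^{t_2}
+2\int_{t_1}^{t_2}\!\!\int_\Omega\mu\nabla v\cdot\nabla(v\varphi)
=\int_{t_1}^{t_2}\!\!\int_\Omega v^2\partial_t\varphi .
\]
In particular, $v^2$ is a subsolution in $I\times B_r$ with dissipation
$2\lambda|\nabla v|^2$.
\end{itemize}

The next three lemmas belong to the De Giorgi--Nash--Moser theory. We include
proofs since $\Lambda$ is rough. Set $n=d+1$.

\begin{lemma}\label{l-sob}
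\begin{itemize}
\item[\rm(a)] If $v\in W^{1,2}_D$ and $\rho\in(0,R_0]$, then
$\|v\|_2^2\le C\rho^2\|\nabla v\|_2^2+C\rho^{-d}\|v\|_1^2$.
\item[\rm(b)] If $v\in V_r$, then $\|v\|_{2n/(n-2)}^2\le Cr^{2/n}\|\nabla v\|_2^2$.
\item[\rm(c)] Let $H=V_r$ or $H=V_r\cap W^{1,2}_D$, let $\nu\in\cm_0$ and
$|F|\le1$. Then the unique $g\in H$ with
$\int\nu\nabla g\cdot\nabla\varphi=\int F\varphi$ for all $\varphi\in H$
satisfies $|g|\le Cr^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $\Omega$ by balls of radius $\rho$ with $\rho$-separated centres in
$\Omega$. The dilated balls have bounded overlap. Applying Assumption~\ref{a-N}
on each ball and summing gives (a). The same argument proves this inequality for
$v\in V_r$. Next, $|B_{Cr}|\ge2|B_r|$ for a suitable $C$, so the Poincar\'e
inequality on $B_{Cr}$ gives $\|v\|_2\le Cr\|\nabla v\|_2$ for $v\in V_r$. Hence
$\|v\|_2^2\le C\rho^2\|\nabla v\|_2^2+Cr\rho^{-n}\|v\|_1^2$ for all $\rho>0$.
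Optimizing gives the Nash inequality
$\|v\|_2^{1+2/n}\le Cr^{1/n}\|\nabla v\|_2\|v\|_1^{2/n}$, which implies the
Sobolev inequality (b) by truncation \cite{BCLS}. For (c) test with $(g-k)^+$,
where $k\ge0$. By (b),
$(k'-k)|\{g>k'\}|^{\frac12-\frac1n}\le Cr^{2/n}|\{g>k\}|^{\frac12+\frac1n}$ for
$k'>k$. Stampacchia's iteration \cite[Lemme 4.1]{Sta} gives
$g\le Cr^{2/n}|B_r|^{2/n}\le Cr^2$. The same holds for $-g$.
\end{proof}

\begin{lemma}\label{l-global}
Let $0<t-\tau\le T$.
\begin{itemize}
\item[\rm(a)] If $1\le p_1\le p_2\le\infty$, then
$\|U(t,\tau)\|_{L^{p_1}\to L^{p_2}}\le C(t-\tau)^{-\frac d2(\frac1{p_1}-\frac1{p_2})}$.
\item[\rm(b)] If $(s,X)$ is admissible, $u'+\ca(\cdot)u=f$ on $(\tau,t)$ and
$u(\tau)=0$, then $\|u(t)\|_\infty\le C(t-\tau)^\omega\|f\|_{L^s((\tau,t);X)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi\in L^2$ with $\|\phi\|_1=1$ and $y(t)=\|U(t,\tau)\phi\|_2^2$. By
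Lemma~\ref{l-sob}(a) one has $y'\le-cy^{1+2/d}$ as long as $y$ exceeds a fixed
constant. So $y(t)\le C(t-\tau)^{-d/2}$, and (a) follows by duality and
interpolation. If $X=L^p$, then (b) follows from (a) and H\"older's inequality.

Let $X=W^{-1,q}_D$ and $m=q'\in(1,2)$. Take a bounded $\phi\ge0$ with
$\|\phi\|_1=1$ and put $\Gamma(\sigma)=U(t,t-\sigma)^*\phi$. Then
$\int u(t)\phi=\int_0^{t-\tau}\langle f(t-\sigma),\Gamma(\sigma)\rangle\,d\sigma$
and $\|\Gamma(\sigma)\|_m\le C\sigma^{-d/(2q)}$. Testing the equation for $\Gamma$
with $(\Gamma+\eps)^{m-1}-\eps^{m-1}$ gives
\[
\int_h^{2h}\!\!\int_\Omega(\Gamma+\eps)^{m-2}|\nabla\Gamma|^2\le C\|\Gamma(h)+\eps\|_m^m .
\]
By H\"older's inequality
$\|\nabla\Gamma\|_m^2\le\|\Gamma+\eps\|_m^{2-m}\int(\Gamma+\eps)^{m-2}|\nabla\Gamma|^2$.
Letting $\eps\downarrow0$ we find $\int_h^{2h}\|\Gamma\|_{W^{1,m}}^2\le Ch^{-d/q}$.
So the interval $(h,2h)$ contributes at most $Ch^\omega\|f\|$ to $|\int u(t)\phi|$.
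Now sum over $h=2^{-k}(t-\tau)$, $k\ge1$.
\end{proof}

\begin{lemma}\label{l-local}
Let $\delta\in(0,1)$. The constants in {\rm(a)} and {\rm(b)} depend on $\delta$.
\begin{itemize}
\item[\rm(a)] If $v$ is a non-negative subsolution in $(t-\delta r^2,t)\times B_{2r}$,
then $v(t)\le Cr^{-d-2}\int_{t-\delta r^2}^t\int_{B_{2r}}v$ on $B_r$.
\item[\rm(b)] Let $\delta r^2\le t-\tau\le r^2$ and let $v$ be a non-negative
supersolution in $(\tau,t)\times B_{Kr}$ with
$|\{v(\tau)\ge1\}\cap B_r|\ge\delta r^d$. Then $v(t)\ge c$ on $B_r$.
\item[\rm(c)] There is a $\beta_0>0$ such that
$\osc_{Q_r}v\le C(r/R)^{\beta_0}\osc_{Q_R}v$ for all $r\le R\le R_1$ and all
solutions $v$ in $Q_R$.
\item[\rm(d)] If $r^2/4\le t-\tau\le r^2$ and $\phi\ge0$, then
$U_{Kr}(t,\tau)\phi\ge cr^{-d}\int_{B_r}\phi$ on $B_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (a) is the mean value inequality given by Moser's iteration, see
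\cite[Section 5.2]{Sal}. The iteration uses only the energy inequalities for the
powers of $v$, which follow from (R1), and Lemma~\ref{l-sob}(b).

For (b) we may assume that $\delta\le c_0$ and $0\le v\le1$. Let $\eta$ be a
cut-off function between $B(x,r)$ and $B(x,2r)$. Applying (R1) to $(1-v)^2$ and
testing with $\eta^2$ gives
$[\int(1-v)^2\eta^2]_\tau^\sigma\le C(\sigma-\tau)r^{d-2}$. Since
$v\le1-(1-v)^2\le2v$, it follows that
$2\int v(\sigma)\eta^2\ge\delta r^d-C(\sigma-\tau)r^{d-2}$. Hence there are
$\delta_1\in(0,\delta]$ and $\eps\in(0,1)$ such that
\begin{equation}\label{e-meas}
|\{v(\sigma)\ge\eps\}\cap B_{2r}|\ge\eps r^d
\qquad\text{if }0\le\sigma-\tau\le\delta_1r^2 .
\end{equation}
Suppose first that $\delta_1r^2/2\le t-\tau\le\delta_1r^2$. For $h\in(0,\eps)$
the function $\ell=-\log(v+h)$ is a subsolution with dissipation
$\lambda|\nabla\ell|^2$, and $|\ell|\le\log(2/h)$. Testing with the square of a
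cut-off function gives $\int_\tau^t\int_{B_{2Lr}}|\nabla\ell|^2\le Cr^d\log(2/h)$.
The subsolution $z=(\ell+\log\eps)^+$ vanishes on the set in \eqref{e-meas}. So
the Poincar\'e inequality yields $\int_\tau^t\int_{B_{2r}}z^2\le Cr^{d+2}\log(2/h)$,
and (a) yields $z(t)\le C(\log(2/h))^{1/2}$ on $B_r$. Thus
\[
v(t)+h\ge\eps\exp\big(-C(\log(2/h))^{1/2}\big)\ge2h\quad\text{on }B_r
\]
for a small fixed $h$. In general, split $(\tau,t)$ into at most $2/\delta_1$
intervals of the above length and iterate, using $|B_r|\ge\delta r^d$.

For (c) normalize so that $0\le v\le2$ on $Q_{Kr}$. At time $t_0-r^2$ one of $v$
and $2-v$ is at least $1$ on half of $B_r$. So (b) gives
$\osc_{Q_{r/2}}v\le(1-c)\osc_{Q_{Kr}}v$, and (c) follows by iteration.

For (d) we may assume that $\phi$ is bounded, supported in $B_r$ and of integral
$1$. Let $\sigma=(\tau+t)/2$ and $v=U_{Kr}(\sigma,\tau)\phi$. By (b) for the
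adjoint equation, $U_{Kr}(\sigma,\tau)^*\one_{B_r}\ge c$ on $B_r$. Hence
$\int_{B_r}v\ge c$. By (a) and $L^1$-contractivity, $v\le Cr^{-d}$ on $B_r$. So
$v\ge cr^{-d}$ on a subset of $B_r$ of measure at least $cr^d$. Now apply (b) on
$(\sigma,t)$.
\end{proof}

Finally, we measure the size of the Dirichlet part at scale $r$ by
\begin{equation}\label{e-gamma}
\gamma(x,r)=r^{-d}\inf_{v\in W^{1,2}_D}\int_{B_r}\big((1-v)^2+r^2|\nabla v|^2\big).
\end{equation}
It suffices to consider $0\le v\le1$. One has $\gamma\le|B(0,1)|$, and
$\gamma(x,r)=0$ if $r<\dist(x,\partial\Omega)$. Moreover,
\begin{equation}\label{e-mono}
\gamma(x,r)\le(R/r)^d\,\gamma(x,R)\qquad(r\le R).
\end{equation}
If $D=\partial\Omega$ and $\Lambda$ is a large ball, then $\gamma(x,r)$ lies
between multiples of $r^{2-d}\capp(\overline{B(x,\rho)}\setminus\Omega,B(x,2\rho))$
with $\rho=r/2$ and $\rho=r$. So $\gamma$ is a capacity density.

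\section{Pointwise estimates for parabolic problems}\label{s-point}

The first main result needs no regularity of the Dirichlet part.

\begin{theorem}\label{t-point}
Adopt Assumption~{\rm\ref{a-N}}. Let $(s,X)$ be admissible and $T>0$. Then there
are $C,\vartheta>0$ such that the following holds for all $\mu\in\cm$ and
$\nu\in\cm_0$.
\begin{itemize}
\item[\rm(a)] If $f\in L^s(J;X)$ and $u_0=0$, then the solution of
\eqref{e-cauchy} satisfies
\[
|u(t)|\le C\,w_\nu^\vartheta\,\|f\|_{L^s(J;X)}\quad\text{a.e.\ on }\Omega
\]
for all $t\in J$.
\item[\rm(b)] If also $\mu\in\cm_0$, then $w_\mu\le C\,w_\nu^\vartheta$ on $\Omega$.
\end{itemize}
\end{theorem}

We prepare the proof with five lemmas and a proposition on the homogeneous
equation. Fix $h\in(0,1]$ and put
\[
u(t)=U(t,t_0-h)\one,\qquad w=w_\nu .
\]
Then $0\le u\le1$, and $u$ is continuous on $(t_0-h,\infty)\times\Omega$ by
interior regularity. For $k\ge0$ write
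\[
r_k=2^{-k}R_1\sqrt h,\quad B^k=B_{r_k},\quad Q^k=Q_{r_k},\quad
\gamma_k=\gamma(x,r_k),\quad\Sigma=\sum_{k\ge0}\gamma_k<\infty .
\]
All constants in the lemmas are independent of $h$. We begin with the Wiener
estimate.

\begin{lemma}\label{l-wiener}
One has $u(t_0,x)\le Ce^{-c\Sigma}$.
\end{lemma}

\begin{proof}
We may assume that $u(t_0,x)>0$. Let $M_k=\sup_{Q^k}u\ge u(t_0,x)$, let $k\ge N$
and $M=M_{k-N}$. By (R3) the function $M^2-u^2$ is a non-negative supersolution
in $Q^{k-N}$ with source $2\lambda|\nabla u|^2$. Put
$I=(t_0-r_k^2,t_0-r_k^2/2)$. We apply (R2) twice, once with no source and
starting time $\tau\in I$, and once with truncations of the source on $I$. After
averaging over $\tau$, Lemma~\ref{l-local}(d) gives
\[
M^2-u^2\ge c\,r_k^{-d-2}\int_I\int_{B^k}\big(M^2-u^2+r_k^2|\nabla u|^2\big)
\quad\text{on }Q^{k+1}.
\]
Since $M^2-u^2\ge(M-u)^2$ on $Q^k$, the choice $v=u(\tau)/M$ in \eqref{e-gamma}
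shows that the right-hand side is at least $c\gamma_kM^2$. Hence
$M_{k+1}^2\le e^{-c\gamma_k}M_{k-N}^2$. Multiplying these inequalities for
$k=N,\dots,l$ and cancelling gives
$u(t_0,x)^{2(N+1)}\le\exp(-c\sum_{k=N}^l\gamma_k)$ for all large $l$.
\end{proof}

In the opposite direction, $w$ cannot decay much across a run of scales with
small total capacity. For $N+1\le j\le l$ put
\[
\Sigma(j,l)=\sum_{i=j-N-1}^l\gamma_i .
\]

\begin{lemma}\label{l-lower}
For every $\delta>0$ there are $c\in(0,1]$ and $C>0$ with the following property.
If $N+1\le j\le l$, $m\ge0$ and $|\{w\ge m\}\cap B^j|\ge\delta r_j^d$, then
\[
|\{w<cm\}\cap B^l|\le C\,\Sigma(j,l)\,r_l^d .
\]
\end{lemma}

\begin{proof}
Write $\gota(v,\varphi)=\int_\Lambda\nu\nabla v\cdot\nabla\varphi$,
$E=\{w\ge m\}\cap B^j$, $R=Kr_j=r_{j-N}$ and $H=V_R\cap W^{1,2}_D$.

{\bf Step 1.} Define $g\in V_R$ and $g_D\in H$ by the equation
$\gota(\cdot,\varphi)=r_j^{-2}\int_E\varphi$, for all $\varphi\in V_R$ and all
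$\varphi\in H$ respectively. Then $0\le g,g_D\le C_1$ by Lemma~\ref{l-sob}(c).
Viewing $g$ as a stationary supersolution, (R2) and Lemma~\ref{l-local}(d) give
$g\ge c_1$ on $B^j$, where $c_1>0$ depends on $\delta$. The function
$\varphi=(mg_D/C_1-w)^+$ belongs to $H$ and vanishes on $E$. So
$\gota(g_D,\varphi)=0$, whereas $\gota(w,\varphi)\ge0$ by \eqref{e-torsion}. Hence
$\gota(\varphi,\varphi)\le0$ and $\varphi=0$. With $P=g-g_D$ we obtain
\[
w\ge m(c_1-|P|)/C_1\quad\text{on }B^j .
\]
By Chebyshev's inequality it remains to prove that
\begin{equation}\label{e-P}
\int_{B^l}|P|\le C\,\Sigma(j,l)\,r_l^d .
\end{equation}
Note that $\gota(P,\varphi)=0$ for all $\varphi\in H$.

{\bf Step 2.} For $i\ge j-N$ define $P_i\in P+V_{r_i}$ by $\gota(P_i,\varphi)=0$
for all $\varphi\in V_{r_i}$. Then $P_i$ is bounded by the maximum principle and
$P_{j-N}=0$. We claim that
\begin{equation}\label{e-Pi}
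\|P-P_i\|_1\le C\gamma_{i-1}r_i^d .
\end{equation}
Write $r=r_i$ and define $\Gamma\in V_r$ by
$\gota(\varphi,\Gamma)=\int\varphi\sgn(P-P_i)$ for all $\varphi\in V_r$. Then
$|\Gamma|\le Cr^2$ and $\|P-P_i\|_1=\gota(P,\Gamma)$. Let $\gamma'>\gamma_{i-1}$.
Choose $v\in W^{1,2}_D$ with $0\le v\le1$ which is almost optimal for
$\gamma_{i-1}$ in \eqref{e-gamma}. Let $\eta$ be a cut-off function between
$B(x,r)$ and $B(x,2r)$ and put $\xi=(1-v)\eta$. Then
\[
\int(|\nabla\xi|^2+r^{-2}\xi^2)\le C\gamma'r^{d-2}.
\]
Test the equations for $g$, $g_D$ and $\Gamma$ with $g\xi^2$, $g_D\xi^2$ and
$\Gamma\xi^2$. Since $r\le Kr_j$, this gives
\[
\|\xi\nabla g\|_2^2+\|\xi\nabla g_D\|_2^2+r^{-4}\|\xi\nabla\Gamma\|_2^2\le C\gamma'r^{d-2}.
\]
Moreover, $\Gamma(1-\xi^2)=\Gamma v(2-v)\in H$. Therefore
\[
\gota(P,\Gamma)=\gota(P,\Gamma\xi^2)
\le C\|\xi\nabla P\|_2\big(\|\xi\nabla\Gamma\|_2+r^2\|\nabla\xi\|_2\big)\le C\gamma'r^d,
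\]
and \eqref{e-Pi} follows.

{\bf Step 3.} The function $P_{i+1}-P_i$ is a stationary solution in $B^{i+1}$.
So Lemma~\ref{l-local}(a) and \eqref{e-Pi} give
$|P_{i+1}-P_i|\le C(\gamma_{i-1}+\gamma_i)$ on $B^{i+2}$. Now \eqref{e-P} follows
from \eqref{e-Pi} and the identity
$P=(P-P_{l-1})+\sum_{i=j-N}^{l-2}(P_{i+1}-P_i)$.
\end{proof}

We turn to the weighted estimates. Let $\eps\in(0,1]$ and $\theta\in(0,\frac12]$.
For $a\ge0$ and $k\ge0$ define
\[
\psi=(w+\eps)^{-\theta},\qquad z_a=(u-a)^+\psi,\qquad
E_k(a)=r_k^{-d-2}\iint_{Q^k}z_a^2 .
\]

\begin{lemma}\label{l-agmon}
One can choose $\theta$, depending only on $\lambda$, such that the following
holds with constants independent of $\eps$, $a$ and $k$.
\begin{itemize}
\item[\rm(a)] $E_0(0)\le Ch^{-2-d/2}$.
\item[\rm(b)] There is a $\delta\in(0,c_0)$ such that
$r_{k+1}^{-d-2}\iint_Sz_a^2\le\frac14E_k(a)$ for all measurable
$S\subset Q^{k+1}$ with $|S|\le2\delta r_k^{d+2}$.
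\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi\in W^{1,2}_D$ be bounded. Testing \eqref{e-torsion} with
$\phi^2/(w+\eps)$ and using Young's inequality gives the Hardy inequality
\begin{equation}\label{e-hardy}
\int\phi^2\frac{1-w}{w+\eps}+\frac\lambda2\int\phi^2\frac{|\nabla w|^2}{(w+\eps)^2}
\le C\int|\nabla\phi|^2,
\end{equation}
where $C$ depends only on $\lambda$. Let $\zeta\ge0$ be a Lipschitz function of
time and space which vanishes for $t\le t_0-h$. Put $v=(u-a)^+$, $\xi=\psi\zeta$
and $\phi=v\xi=z_a\zeta$. Then
\begin{align*}
\mu\nabla v\cdot\nabla(v\xi^2)
&=\mu(\nabla\phi-v\nabla\xi)\cdot(\nabla\phi+v\nabla\xi)\\
&\ge\frac\lambda2|\nabla\phi|^2-C\theta^2\phi^2\frac{|\nabla w|^2}{(w+\eps)^2}
-Cz_a^2|\nabla\zeta|^2 .
\end{align*}
We fix $\theta$ so small that, by \eqref{e-hardy}, the integral of the middle
term is at most $\frac\lambda4\int|\nabla\phi|^2$. Then (R3) with $\varphi=\xi^2$
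gives
\begin{equation}\label{e-energy}
\sup_{t\le t_0}\int\phi(t)^2+\iint|\nabla\phi|^2
\le C\iint z_a^2\big(|\nabla\zeta|^2+\zeta|\partial_t\zeta|\big),
\end{equation}
where the double integrals are over $(t_0-h,t_0)\times\Omega$.

For (a) take $a=0$ and $\zeta=(t-t_0+h)^+/h$. By \eqref{e-hardy},
\eqref{e-energy} and Young's inequality,
\[
\iint\frac{\phi^2}{w+\eps}\le C\iint(|\nabla\phi|^2+\phi^2)
\le\frac Ch\iint z_0^2\zeta
\le\frac12\iint\frac{\phi^2}{w+\eps}+\frac C{h^2}\iint z_0^2(w+\eps).
\]
Since $z_0^2(w+\eps)\le2$, we obtain $\iint\phi^2\le Ch^{-1}$. This implies (a),
because $\zeta\ge\frac12$ on $Q^0$.

For (b) let $\zeta$ be a parabolic cut-off function between $Q^{k+1}$ and $Q^k$.
The right-hand side of \eqref{e-energy} is at most $Cr_k^dE_k(a)$. So
Lemma~\ref{l-sob}(b) gives
\[
\iint\phi^{2+4/n}\le\int\|\phi\|_{2n/(n-2)}^2\|\phi\|_2^{4/n}\,dt
\le Cr_k^{d+2}E_k(a)^{1+2/n}.
\]
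By H\"older's inequality
$r_{k+1}^{-d-2}\iint_Sz_a^2\le C(r_k^{-d-2}|S|)^{2/(n+2)}E_k(a)$.
\end{proof}

Trivially $E_{k+1}(0)\le2^{d+2}E_k(0)$. The next lemma is the central step. Its
constant does not depend on the number $l-j$ of scales.

\begin{lemma}\label{l-run}
There are $\eps_0,C>0$, independent of $\eps$, such that $E_l(0)\le CE_j(0)$
whenever $N+1\le j\le l$ and $\Sigma(j,l)\le\eps_0$.
\end{lemma}

\begin{proof}
Let $\delta$ be as in Lemma~\ref{l-agmon}(b). Since $|B^k|>\delta r_k^d$, there
are $m_k\in[0,1]$ with
\[
|\{w>m_k\}\cap B^k|\le\delta r_k^d\le|\{w\ge m_k\}\cap B^k| .
\]
Define levels by $a_j=0$ and
\[
a_{k+1}=a_k+\delta^{-1/2}(m_k+\eps)^\theta E_k(a_k)^{1/2}\qquad(k\ge j).
\]
At a point where $u>a_{k+1}$, either $w>m_k$ or
$z_{a_k}>\delta^{-1/2}E_k(a_k)^{1/2}$. By the choice of $m_k$ and Chebyshev's
inequality, the set $S=Q^{k+1}\cap\{u>a_{k+1}\}$ has measure at most
$2\delta r_k^{d+2}$. Since $z_{a_{k+1}}\le z_{a_k}\one_S$ on $Q^{k+1}$,
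Lemma~\ref{l-agmon}(b) gives $E_{k+1}(a_{k+1})\le\frac14E_k(a_k)$. Writing
$m_k^*=\max_{j\le i\le k}m_i$, we conclude that
\begin{equation}\label{e-levels}
E_{k+1}(a_{k+1})\le E_j(0)\quad\text{and}\quad
a_{k+1}\le2\delta^{-1/2}(m_k^*+\eps)^\theta E_j(0)^{1/2}.
\end{equation}

Now let $j\le k<l$. Apply Lemma~\ref{l-lower} from the scale at which $m_k^*$ is
attained to the scale $k+1$. If $\eps_0$ is small enough, then
$S'=Q^{k+1}\cap\{w<cm_k^*\}$ has measure at most $2\delta r_k^{d+2}$. On
$Q^{k+1}\setminus S'$ one has $w+\eps\ge c(m_k^*+\eps)$, and hence
\[
z_0\le z_{a_{k+1}}+a_{k+1}\psi\le z_{a_{k+1}}+CE_j(0)^{1/2}
\]
by \eqref{e-levels}. On $S'$ we use Lemma~\ref{l-agmon}(b) with $a=0$. Together
with \eqref{e-levels} this gives
\[
E_{k+1}(0)\le\tfrac14E_k(0)+CE_j(0),
\]
and the lemma follows by induction on $k$.
\end{proof}

It remains to count the runs.

\begin{lemma}\label{l-count}
Let $M\ge1$, $\eps_0>0$ and $e_0,e_1,\ldots\ge0$. Suppose that $e_{k+1}\le Me_k$
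for all $k$, and that $e_l\le Me_j$ whenever $N+1\le j\le l$ and
$\Sigma(j,l)\le\eps_0$. Then
\[
\limsup_{l\to\infty}e_l\le M^{(N+4)(1+\Sigma/\eps_0)}\,e_0 .
\]
\end{lemma}

\begin{proof}
Put $j_0=N+1$. Given $j_i$, let $l_i$ be the least $l\ge j_i$ with
$\Sigma(j_i,l)>\eps_0$, if there is one, and put $j_{i+1}=l_i+N+2$. Then
$e_{j_{i+1}}\le M^{N+4}e_{j_i}$. The sums $\Sigma(j_i,l_i)$ run over disjoint sets
of indices, so the construction stops at some $i\le\Sigma/\eps_0$. For this $i$
one has $e_l\le Me_{j_i}$ for all $l\ge j_i$.
\end{proof}

\begin{proposition}\label{p-hom}
There are $C,b,\theta_1>0$ such that
$U(t_0,t_0-h)\one\le Ch^{-b}w_\nu^{\theta_1}$ on $\Omega$ for all $\mu\in\cm$,
$\nu\in\cm_0$, $t_0\in\R$ and $h\in(0,1]$.
\end{proposition}

\begin{proof}
By continuity, $E_l(0)$ tends to $|B(0,1)|\,u(t_0,x)^2(w(x)+\eps)^{-2\theta}$ as
$l\to\infty$. Apply Lemma~\ref{l-count} to $e_k=E_k(0)$, using
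Lemmas~\ref{l-run} and \ref{l-agmon}(a), and let $\eps\downarrow0$. This gives
\[
u(t_0,x)^2\le Ce^{C_2\Sigma}\,h^{-2-d/2}\,w(x)^{2\theta}.
\]
By Lemma~\ref{l-wiener} also $u(t_0,x)\le Ce^{-c_2\Sigma}$. Raising the latter to
the power $C_2/c_2$ and multiplying, we find
$u(t_0,x)^{2+C_2/c_2}\le Ch^{-2-d/2}w(x)^{2\theta}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t-point}}]
Now let $u$ be the solution of \eqref{e-cauchy} with $u_0=0$ and
$\|f\|_{L^s(J;X)}\le1$. Extend $u$ and $f$ by zero to negative times.
Lemma~\ref{l-global}(b) gives $\|u\|_\infty\le C$ and
$\|u(t)-U(t,t-h)u(t-h)\|_\infty\le Ch^\omega$. Hence by positivity and
Proposition~\ref{p-hom},
\[
|u(t)|\le C\big(h^\omega+h^{-b}w_\nu^{\theta_1}\big)
\]
almost everywhere, simultaneously for all rational $h\in(0,1]$. Letting $h$ tend
to $w_\nu(x)^{\theta_1/(b+\omega)}$ proves (a) with
$\vartheta=\omega\theta_1/(b+\omega)$. For (b) apply (a) to $u(t)=tw_\mu$, for
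which $f=w_\mu+t(1-w_\mu)$ is bounded.
\end{proof}

\section{H\"older regularity for parabolic problems in $L^p$ and $W^{-1,q}_D$}
\label{s-hoelder}

We now state the second main result. Its conditions (i)--(iii) concern one
stationary problem, whereas (iv) concerns all parabolic problems at once.

\begin{theorem}\label{t-hoelder}
Adopt Assumption~{\rm\ref{a-N}}. Then the following are equivalent.
\begin{itemize}
\item[\rm(i)] There is an $\alpha>0$ such that $w_\Delta\in C^\alpha(\overline\Omega)$.
\item[\rm(ii)] There are $\nu\in\cm_0$ and $\alpha>0$ such that
$w_\nu\in C^\alpha(\overline\Omega)$.
\item[\rm(iii)] There are $C,\alpha>0$ such that
$w_\Delta(x)\le C\dist(x,D^*)^\alpha$ for all $x\in\Omega$.
\item[\rm(iv)] For every admissible $(s,X)$, $T>0$ and $\sigma\in(0,1)$ there are
$C,\beta>0$ with the following property. If $\mu\in\cm$, $f\in L^s(J;X)$ and
$u_0\in C^\sigma(\overline\Omega)$ vanishes on $D^*$, then the solution of
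\eqref{e-cauchy} belongs to $C^\beta(\overline J\times\overline\Omega)$ and
\[
\|u\|_{C^\beta(\overline J\times\overline\Omega)}
\le C\big(\|f\|_{L^s(J;X)}+\|u_0\|_{C^\sigma(\overline\Omega)}\big).
\]
\end{itemize}
\end{theorem}

The criterion is necessary even for a single $\mu\in\cm_0$. Indeed, if the
solutions with $u_0=0$ are H\"older continuous for all bounded $f$, then so is
$u(t)=tw_\mu$, and (ii) holds.

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (iv)$\Rightarrow$(i) follows
by taking $u(t)=tw_\Delta$.

(ii)$\Rightarrow$(iii). Let $z\in D$ with $w_\nu(z)>0$. Then $w_\nu\ge\eta>0$ on
$\Omega\cap B$ for some ball $B$ centred at $z$. For all $\varphi\in C_c^\infty(B)$
one has $\varphi|_\Omega=\varphi\min(w_\nu/\eta,1)\in W^{1,2}_D$, so $z\notin D^*$.
Thus $w_\nu$ vanishes on $D^*$ and $w_\nu\le C\dist(\cdot,D^*)^\alpha$. Now use
$w_\Delta\le Cw_\nu^\vartheta$ from Theorem~\ref{t-point}(b).

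(iii)$\Rightarrow$(iv). First let $u_0=0$ and $\|f\|_{L^s(J;X)}\le1$, and extend
$u$ by zero to negative times. Let $x\in\Omega$, $t_0\le T$, $R\le R_1$ and
$r=R^2$. We distinguish two cases.

\noindent{\em Case 1.} Suppose that $\dist(x,D^*)<R$. Then
Theorem~\ref{t-point}(a) and (iii) give $|u|\le CR^{\alpha\vartheta}$ on $Q_R$.

\noindent{\em Case 2.} Suppose that $\dist(x,D^*)\ge R$. Then
$V_R|_\Omega\subset W^{1,2}_D$. Hence $v(t)=U(t,t_0-R^2)u(t_0-R^2)$ is a solution
in $Q_R$. By Lemma~\ref{l-global}(b) one has $|v|\le C$ and $|u-v|\le CR^{2\omega}$
on $Q_R$. So Lemma~\ref{l-local}(c) gives $\osc_{Q_r}u\le C(R^{\beta_0}+R^{2\omega})$.

In both cases $\osc_{Q_r}u\le Cr^{\beta_1}$, where
$2\beta_1=\min(\alpha\vartheta,\beta_0,2\omega)$. Since $x$ and $t_0$ are
arbitrary and $u$ is bounded, this proves (iv) for $u_0=0$.

By linearity it remains to consider $f=0$ and $\|u_0\|_{C^\sigma}\le1$. Extend
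$u_0$ to $\R^d$ with the same H\"older seminorm. For $\eps\in(0,1]$ let $v$ be its
mollification at scale $\eps$ and put $u_\eps=\sgn(v)(|v|-2\eps^\sigma)^+$. Then
$\|u_\eps-u_0\|_\infty\le3\eps^\sigma$ and $\|\nabla u_\eps\|_\infty\le C\eps^{-1}$.
Moreover, $u_\eps$ vanishes near $D^*$, so $u_\eps\in W^{1,2}_D$. The function
$U(t,0)u_\eps-u_\eps$ solves \eqref{e-cauchy} with initial value $0$ and
right-hand side $-\ca(t)u_\eps$, whose norm in $L^\infty(J;W^{-1,2d}_D)$ is at most
$C\eps^{-1}$. By the first part there is a $\beta_2\in(0,1]$ such that
\[
|u(t,x)-u(t',x')|\le6\eps^\sigma+C\eps^{-1}\rho^{\beta_2},
\qquad\rho=|t-t'|+|x-x'| .
\]
For $\rho\le1$ choose $\eps=\rho^{\beta_2/(1+\sigma)}$.
\end{proof}

For time-independent coefficients one also obtains the full range of time
exponents in \cite[Theorems 3.1 and 4.5]{DER}.

\begin{corollary}\label{c-auto}
Suppose that the conditions of Theorem~{\rm\ref{t-hoelder}} hold. Let $(s,X)$ be
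admissible, $T>0$ and $\beta\in(0,\omega)$. Then there are $C,\kappa>0$ such that
\[
\|u\|_{C^\beta(J;C^\kappa)}\le C\|f\|_{L^s(J;X)}
\]
for all $\mu\in\cm_0$ and $f\in L^s(J;X)$, where $u$ solves \eqref{e-cauchy} with
$u_0=0$.
\end{corollary}

\begin{proof}
Let $\|f\|\le1$ and $S_t=U(t,0)$. Choose $m\in(2,\infty)$ with
$\omega':=\omega-\frac d{2m}>\beta$. The semigroup $S$ is analytic on $L^2$ and
contractive on $L^\infty$, so it is analytic on $L^m$ by interpolation. With
Lemma~\ref{l-global}(a) this gives
$\|(S_h-I)S_\tau\|_{L^\infty\to L^\infty}\le C\min(1,h/\tau)\,\tau^{-d/(2m)}$.
Put $\tau_k=2^{-k}t$ and $v_k=u(t-\tau_k)-S_{\tau_k}u(t-2\tau_k)$. By
Lemma~\ref{l-global}(b) one has $\|v_k\|_\infty\le C\tau_k^\omega$ and
$u(t)=\sum_{k\ge1}S_{\tau_k}v_k$. Also $\|u(t+h)-S_hu(t)\|_\infty\le Ch^\omega$.
Therefore
\[
\|u(t+h)-u(t)\|_\infty\le Ch^\omega+C\sum_{k\ge1}\min(1,h/\tau_k)\,\tau_k^{\omega'}
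\le Ch^{\omega'}.
\]
By Theorem~\ref{t-hoelder} the functions $u(t)$ are uniformly bounded in some
$C^{\beta_1}$. Now use
$\|v\|_{C^{\eta\beta_1}}\le C\|v\|_\infty^{1-\eta}\|v\|_{C^{\beta_1}}^\eta$ with
$\eta=1-\beta/\omega'$.
\end{proof}

\begin{rem}
In \cite{DER} the initial value belongs to $(X,\operatorname{Dom}(A))_{1-1/s,s}$,
where $A$ is the realization of $\ca$ in $X$. Such a $u_0$ equals $v(0)$ for some
$v\in W^{1,s}((-1,0);X)\cap L^s((-1,0);\operatorname{Dom}(A))$ with $v(-1)=0$ and
controlled norm. So Corollary~\ref{c-auto} on the interval $(-1,T)$ covers these
initial values too. We do not claim the explicit relation between $\beta$ and
$\kappa$ given in \cite{DER}, which comes from scale invariant kernel bounds.
\end{rem}

\section{H\"older regularity and capacity}\label{s-cap}

Condition (iii) of Theorem~\ref{t-hoelder} can be verified with one barrier for
the Laplacian. It can also be expressed in geometric terms for a large class of
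domains. Define the Wiener integral
\[
\cw(x)=\int_0^{R_0}\gamma(x,r)\,\frac{dr}r
\]
and consider the condition that there are $a,b>0$ with
\begin{equation}\label{e-W}
\cw(x)\ge a\log\frac1{\dist(x,D^*)}-b\qquad(x\in\Omega).
\end{equation}
We say that $\Omega$ satisfies the \emph{twisted cone condition} if there is a
$c_1\in(0,1]$ such that for every $x\in\Omega$ there is a $1$-Lipschitz curve
$\varsigma\colon[0,1]\to\Omega$ with $\varsigma(0)=x$ and
$\dist(\varsigma(\ell),\partial\Omega)\ge c_1\ell$ for all $\ell$. This holds for
all John domains, and in particular for Lipschitz domains. Part (b) of the next
theorem is a counterpart for the mixed parabolic problem of the results in
\cite{CT} and \cite{Too}.

\begin{theorem}\label{t-cap}
Adopt Assumption~{\rm\ref{a-N}}.
\begin{itemize}
\item[\rm(a)] One has $w_\Delta\le Ce^{-c\cw}$. In particular, \eqref{e-W} implies
the conditions of Theorem~{\rm\ref{t-hoelder}}.
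\item[\rm(b)] If $\Omega$ satisfies the twisted cone condition, then
$w_\Delta\ge ce^{-C\cw}$. In this case \eqref{e-W} is equivalent to the conditions
of Theorem~{\rm\ref{t-hoelder}}.
\end{itemize}
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{s-point} with $\mu$ and $\nu$ equal to the
identity matrix. By \eqref{e-mono},
\[
c\Sigma\le\cw(x)\le C\Sigma+C\log(e/h).
\]
One has $w=\int_0^\infty e^{-t}U(t,0)\one\,dt$, and $U(t,0)\one$ is non-increasing
in $t$. So Lemma~\ref{l-wiener} gives
$w\le h+U(h,0)\one\le h+Ch^{-C}e^{-c\cw}$. Optimizing over $h\in(0,1]$ proves (a).

For (b) take $h=1$ and put $G_k=B(\varsigma(r_k/2),c_1r_k/16)\subset B^k$ and
$m_k=\inf_{G_k}w$. The function $w$ is positive, continuous and superharmonic in
$\Omega$. Hence $m_0\ge c$ and $m_k\to w(x)$. The mean value inequality along a
chain of boundedly many balls centred on $\varsigma$ gives $m_{k+1}\ge cm_k$. Next
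let $N+1\le j\le l$ and apply Lemma~\ref{l-lower} with $m=m_j$ and
$\delta=|G_j|r_j^{-d}$, which is independent of $j$. If $\Sigma(j,l)$ is small
enough, then $w\ge cm_j$ on half of $G_l$. So $m_l\ge cm_j$, again by the mean
value inequality. Now Lemma~\ref{l-count} with $e_k=1/m_k$ gives
$w(x)\ge ce^{-C\Sigma}$.
\end{proof}

\begin{rem}
The hypotheses of \cite{BCE} include those of \cite{DER} and the capacity density
condition for the pure Dirichlet problem. They imply that
\[
\|v\|_{L^2(\Omega\cap B(z,r))}\le Cr\|\nabla v\|_{L^2(\Omega\cap B(z,Cr))}
\]
for all $z\in D$, $v\in W^{1,2}_D$ and small $r$, see \cite[Section 3]{BCE}.
Combining this with $c_0r^d\le2\int_{B_r}((1-v)^2+v^2)$ gives $\gamma(x,r)\ge c$
whenever $C\dist(x,D)\le r\le c$. So \eqref{e-W} holds. By Remark~\ref{r-geom},
Theorem~\ref{t-hoelder}(iv) is therefore valid on all bounded sets covered by
these papers.
\end{rem}

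The first example satisfies \eqref{e-W}, but not the capacity density condition.

\begin{exam}
Let $\Omega=(-1,1)^{d-1}\times(0,1)$, $\Lambda=\Omega$, $\rho_k=\exp(-4^k)$ and
\[
D=\{0\}\cup\bigcup_{k\ge0}\{(y,0):\rho_k^2\le|y|\le\rho_k\}.
\]
If $8\dist(x,D)\le r\le R_0$ and $r/8\in[2\rho_k^2,\rho_k]$ for some $k$, then
$D\cap B(x,r/2)$ contains a $(d-1)$-dimensional disc of radius $r/32$. So
$\gamma(x,r)\ge c$ by the trace inequality. These intervals have positive lower
density on the logarithmic scale. Hence \eqref{e-W} and
Theorem~\ref{t-hoelder}(iv) hold. But
$D\cap B(0,\rho_k^3)\subset\overline{B(0,\rho_k^4)}$, so the capacity density
condition and the Ahlfors--David condition fail at the origin.
\end{exam}

The second example shows that \eqref{e-W} is not necessary in general.

\begin{exam}\label{x-2}
Let $d\ge3$ and $\rho_k=4^{-2^k}$, so that $\rho_{k+1}=\rho_k^2$. Let
$S_0=\partial B(0,\rho_0)$. For $k\ge1$ let $S_k$ be the sphere
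$\partial B(0,\rho_k)$ with a small open cap removed. Consider the domain
\[
\Omega=B(0,\rho_0)\setminus\Big(\{0\}\cup\bigcup_{k\ge1}S_k\Big),
\qquad D=\partial\Omega=D^*,
\]
and write $w=w_\Delta$. Each $S_k$ satisfies the capacity density condition at
all scales up to $2\rho_k$, uniformly in $k$ and in the size of the cap. So the
classical boundary estimate \cite{Maz} gives uniform constants $C$ and
$\alpha\in(0,1]$ such that
\begin{equation}\label{e-ex}
w(x)\le C\Big(\rho_k^2+\sup_{\Omega\cap B(0,3\rho_k)}w\Big)
\Big(\frac{\dist(x,S_k)}{\rho_k}\Big)^\alpha
\quad\text{if }\dist(x,S_k)\le\rho_k .
\end{equation}
Since $w\le1$, we can choose the caps so small that $w\le\rho_k^2$ on the $k$-th
cap. The maximum principle then gives $w\le2\rho_k^2=2\rho_{k+1}$ on
$\Omega\cap B(0,\rho_k)$ for all $k$. Inserting this into \eqref{e-ex} yields
$w(x)\le C\dist(x,S_k)^\alpha$ if $\dist(x,S_k)\le\rho_k$. Now let
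$\rho_{k+1}\le|x|<\rho_k$. Either $\dist(x,D)\ge\rho_{k+1}/2$, and then
$w(x)\le4\dist(x,D)$, or the last estimate applies to $S_k$ or $S_{k+1}$. So
condition (iii) of Theorem~\ref{t-hoelder} holds, and with it condition (iv).

On the other hand, let $|x|=\rho_k/2$. Then $\gamma(x,r)=0$ for $r<\rho_k/4$. If
$j<k$ and $2\rho_{j+1}\le r\le\rho_j/2$, then
$\overline{B(x,r)}\setminus\Omega\subset\overline{B(0,\rho_{j+1})}$, and hence
$\gamma(x,r)\le C(\rho_{j+1}/r)^{d-2}$. Therefore
\[
\cw(x)\le C(k+1)\le C\log\log\frac1{\dist(x,D)},
\]
and \eqref{e-W} fails.
\end{exam}

\end{document}
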